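\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\vip}{\vskip.2cm}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\tX}{{\tilde X}}
\newcommand{\tx}{{\tilde x}}
\newcommand{\intot}{\int_0^t}
\newcommand{\sm}{{s-}}
\newcommand{\indiq}{{\bf 1}}
\newcommand{\sg}{{\rm sign}}
\newcommand{\e}{\varepsilon}
\newcommand{\gu}{{\gamma_\uparrow}}
\newcommand{\gd}{{\gamma_\downarrow}}

\begin{document}

\title[Critical exponents for stable-driven SDEs]
{On the critical H\"older exponents for pathwise uniqueness of stochastic
differential equations driven by stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact H\"older regularity of $\sigma$ that ensures pathwise
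uniqueness for $dX_t=\sigma(X_{t-})dZ_t+b(X_t)dt$, where $Z$ is any real
strictly stable process of order $\alpha\in(0,2)$ and $b$ is one-sided
Lipschitz. Put $\theta=2\Pr[Z_1>0]-1$. Uniqueness holds when the upward and
downward increments of $\sigma$ are H\"older with indices
$\min\{1,1/\alpha+\theta\}$ and $\min\{1,1/\alpha-\theta\}$ respectively, and
neither index can be lowered. The critical exponent for general H\"older
coefficients is thus $\min\{1,1/\alpha+|\theta|\}$. Below it, uniqueness fails
even for some coefficients that are bounded and bounded away from zero.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $(Z_t)_{t\geq 0}$ be a real strictly stable process of order
$\alpha\in(0,2)$. When $\alpha\neq 1$, its L\'evy measure is
$$
|z|^{-\alpha-1}[a_-\indiq_{\{z<0\}}+a_+\indiq_{\{z>0\}}]dz,
\qquad a_-,a_+\geq 0,\quad a_-+a_+>0,
$$
and $Z$ is the sum of its jumps, compensated if $\alpha>1$. When $\alpha=1$,
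$Z$ is a symmetric Cauchy process plus a linear drift. Given
$\sigma,b:\rr\to\rr$, we are interested in the S.D.E.
\begin{equation}\label{sde}
X_t=x+\intot\sigma(X_\sm)dZ_s+\intot b(X_s)ds.
\end{equation}
We determine how much H\"older regularity of $\sigma$ is needed for pathwise
uniqueness. Beyond the Lipschitz case, the main known results are as follows.

\vip

$\bullet$ Suppose that $Z$ is symmetric and $b=0$. For $\alpha>1$, the index
$1/\alpha$ suffices, by Komatsu \cite{k} and Bass \cite{b}. For any index below
$\min\{1,1/\alpha\}$, Bass-Burdzy-Chen \cite{bbc} give a counterexample with
$\sigma$ between two positive constants.

$\bullet$ Suppose that $\alpha>1$ and $a_-=0$. Improving on Fu-Li \cite{fl},
Li-Mytnik \cite{lm} obtain uniqueness when $\sigma$ is non-decreasing and
H\"older with index $1-1/\alpha$.

$\bullet$ Suppose that $\alpha>1$ and $a_-<a_+$. Fournier
\cite[Theorem 4]{f} finds an explicit $\beta\in(\alpha-1,1]$ such that
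uniqueness holds when $b$ is one-sided Lipschitz, $\sigma$ is H\"older with
index $1-\beta/\alpha$, and \emph{the downward increments of $\sigma$ are
Lipschitz}. He points to this last assumption as a weakness of the result.
For $\alpha<1$, he studies a different equation, equivalent in law to
(\ref{sde}).

$\bullet$ Tsukada \cite{t} treats $\alpha=1$ under a non-Lipschitz condition,
and Takeuchi-Tsukada \cite{tt} consider more general L\'evy noises. For
positive $\sigma$, monotonicity or variation conditions may replace
regularity, see Belfadli-Ouknine \cite{bo} (symmetric noise) and Ren \cite{r}
(subordinators).

\vip

See Nakagawa-Suzuki \cite{ns} for recent stability estimates in the symmetric
case. To our knowledge, the critical exponent was not known for asymmetric
noises.

\subsection{Preliminaries}
After multiplying $Z$ by a positive constant, we have
$\E[e^{i\xi Z_t}]=e^{-t\Psi(\xi)}$ with
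\begin{equation}\label{psi}
\Psi(\xi)=|\xi|^\alpha\exp\Big(-i\frac{\pi\alpha\theta}{2}\sg(\xi)\Big),
\qquad \theta=2\Pr[Z_1>0]-1,
\end{equation}
see Zolotarev \cite{z}. There holds $\alpha|\theta|<1$ and, if $\alpha\neq1$,
$$
\tan\frac{\pi\alpha\theta}2=\frac{a_+-a_-}{a_++a_-}\tan\frac{\pi\alpha}2 .
$$
Our three exponents are
$$
\gu=\min\Big\{1,\frac1\alpha+\theta\Big\},\quad
\gd=\min\Big\{1,\frac1\alpha-\theta\Big\},\quad
\gamma_*=\max\{\gu,\gd\}.
$$
Solutions are c\`adl\`ag and adapted to a filtration for which $Z$ is a L\'evy
process. Besides standard stochastic calculus, we only need the following
particular case of Kurtz-Protter \cite[Theorem 5.4]{kp}.

\begin{lem}\label{kp}
Let $f_n,f:\rr^2\to\rr^2$ be bounded and continuous, with $f_n\to f$ uniformly.
Let $u\in\rr^2$ and suppose that
$U^n_t=u+\Pi^n_t+\intot f_n(U^n_\sm)dZ_s$, where $\Pi^n$ is c\`adl\`ag, adapted,
and tends to $0$ locally uniformly in probability. Then $(U^n,Z)_{n\geq1}$ is
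tight in the Skorokhod space $D([0,\infty),\rr^3)$, and each limit point
$(U,Z')$ satisfies $U_t=u+\intot f(U_\sm)dZ'_s$.
\end{lem}

Independence is preserved by weak limits. Hence $Z'$ is a copy of $Z$ and is a
L\'evy process for the filtration generated by $(U,Z')$.

\subsection{Uniqueness}
We fix a non-increasing function $L:(0,\infty)\to[1,\infty)$, slowly varying at
$0$, such that
\begin{equation}\label{div}
\int_0^1\frac{dh}{hL(h)}=\infty.
\end{equation}
We set $\omega_\gamma(h)=h^\gamma L(h)^{1/\alpha}$ for $\gamma\in(0,1)$ and
$\omega_1(h)=h$. The main case is $L=1$, but $L(h)=\log(e+1/h)$ is also allowed.

\begin{thm}\label{mr1}
Assume that for each $R>0$, there are $K_R,\kappa_R\in[0,\infty)$ such that,
whenever $-R\leq x<y\leq R$,

$\bullet$ $-K_R\,\omega_\gd(y-x)\leq\sigma(y)-\sigma(x)\leq K_R\,\omega_\gu(y-x)$,

$\bullet$ $b(y)-b(x)\leq\kappa_R(y-x)$.

(i) Then (\ref{sde}) enjoys pathwise uniqueness. This applies in particular to
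every $\sigma$ that is locally H\"older with index $\gamma_*$.

(ii) If moreover $\gamma_*<1$ and $\kappa_R=\kappa$ does not depend on $R$, put
$p=\alpha-1-\alpha|\theta|>0$. Two solutions $X,\tX$ driven by the same $Z$ and
issued from $x,\tx$ satisfy
$$
\E\big[|X_t-\tX_t|^p\big]\leq|x-\tx|^pe^{p\kappa t},\qquad t\geq0.
$$
\end{thm}

Let us compare with \cite{f}, so that $\alpha>1$, $c:=a_-/a_+<1$ and
$\theta<0$. The exponent $\beta$ of \cite{f} is characterized by
$\cot(\pi\beta/2)=-c\sin(\pi\alpha)/(1+c\cos(\pi\alpha))$, which gives
$\beta=\alpha-1-\alpha\theta$ and $1-\beta/\alpha=\gu$. Theorem \ref{mr1} thus
keeps the same index for the upward increments, and replaces the Lipschitz
condition on the downward increments by a H\"older condition with index $\gd$.
One has $\gd<1$ if and only if $c>-\cos(\pi\alpha)$, which is always true when
$\alpha>3/2$.

\subsection{Non-uniqueness}
Neither index can be lowered, even for monotonic coefficients. In particular,
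the Lipschitz condition of \cite{f} cannot be replaced by any H\"older condition
when $c\leq-\cos(\pi\alpha)$.

\begin{thm}\label{mr2}
Let $b=0$ and $s_\gamma(x)=\sg(x)(|x|\land1)^\gamma$. Suppose that
$\sigma=s_\gamma$ with $\gamma\in(0,\gu)$, or that $\sigma=-s_\gamma$ with
$\gamma\in(0,\gd)$. Then (\ref{sde}) with $x=0$ has a weak solution that is not
identically zero. Uniqueness thus fails, both pathwise and in law.
\end{thm}

These coefficients vanish at $0$. One could hope that a non-degenerate noise
averages the upward and downward increments of $\sigma$, and so restores the
exponent $1/\alpha$. Our last result shows that it does not.

\begin{thm}\label{mr3}
Let $b=0$ and $\gamma\in(0,\gamma_*)$. There is a periodic function
$\sigma:\rr\to[1/2,3/2]$, H\"older with index $\gamma$, such that pathwise
uniqueness for (\ref{sde}) fails for every initial point $x\in\rr$.
\end{thm}

For $\theta=0$, this gives back the theorem of \cite{bbc}. It also shows that
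Komatsu's theorem is false for \emph{every} asymmetric noise with
$\alpha\in(1,2)$, even if $\sigma$ is bounded away from zero.

\subsection{Comments}
By Theorems \ref{mr1} and \ref{mr3}, pathwise uniqueness holds for all bounded
$\gamma$-H\"older coefficients if and only if $\gamma\geq\gamma_*$. The same is
true within the class of coefficients bounded away from zero. Here are the
values of $(\gu,\gd)$.

\vip
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c||c|c|}
\hline
& $\alpha\in(0,1)$ & $\alpha\in(1,2)$\\ \hline\hline
$a_-=a_+$ & $(1,\,1)$ & $(\frac1\alpha,\,\frac1\alpha)$\\ \hline
$a_-<a_+$ & $(1,\,1\land(\frac1\alpha-|\theta|))$ &
$(\frac1\alpha-|\theta|,\,1\land(\frac1\alpha+|\theta|))$\\ \hline
$a_-=0$ & $(1,\,1\land(\frac1\alpha-1))$ &
$(1-\frac1\alpha,\,1\land(\frac3\alpha-1))$\\ \hline
\end{tabular}
\end{center}
\vip

For a spectrally positive noise and a general $\sigma$, the critical exponent is
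thus $1$ if $\alpha\leq3/2$ and $3/\alpha-1$ if $\alpha>3/2$. There is also a
small gain for non-decreasing $\sigma$ when $\alpha>1$ and $a_-=0$: the modulus
$h^{1-1/\alpha}\log^s(1/h)$ is allowed for $s\leq1/\alpha$, while
\cite[Theorem 1.1]{lm} requires $s\leq1-1/\alpha$.

\vip

Our optimality statements concern H\"older indices only. We do not prove that
(\ref{div}) is necessary. Nor do we claim that $\gu$ and $\gd$ are optimal for
coefficients that are both monotonic and positive, see \cite{r}.

\vip

Applying It\^o's formula to a well-chosen power of $|X_t-\tX_t|$ is the method of
Komatsu and Fournier, and the function $G$ of Section \ref{sito} is a closed
form of the integrals computed in \cite{f}. When $\gamma_*=1$, which includes
all $\alpha\leq1$, our uniqueness proof stays close to theirs. When
$\gamma_*<1$ and $\theta\neq0$, two different powers are critical at once and
the usual regularization produces a diverging error. The new tool is a
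regularization with two scales, on which the generator is explicit. Fourier
representations of such test functions are familiar from Tanaka formulas, see
Salminen-Yor \cite{sy}.

\vip

Power coefficients are the classical source of non-uniqueness, see
\cite{b,bdmz,r} for particular stable noises. The use of a self-affine
coefficient, and of a limit of perturbed equations, goes back to Barlow
\cite{ba} and \cite{bbc}. We also freeze the coefficient during a short time, in
the spirit of Fournier-Printems \cite{fp}. To reach the range
$1/\alpha<\gamma<\gamma_*$, we introduce a coefficient whose increments are
strongly skewed at every small scale.

\subsection{Plan of the paper}
Section \ref{sint} contains the test functions and Section \ref{sito} the
corresponding It\^o formulas. Theorem \ref{mr1} is proved in Section \ref{suni}.
Section \ref{scrit} gives a criterion for non-uniqueness, from which we deduce
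Theorems \ref{mr2} and \ref{mr3} in Section \ref{sex}.

\section{Some explicit integrals}\label{sint}

Fix $0<\mu\leq\nu<1$ and put
$$
p=\alpha(1-\nu),\qquad\rho=\alpha(\nu-\mu),\qquad
c_p=\Big(\int_0^\infty(1-\cos u)u^{-1-p}du\Big)^{-1}.
$$
Let $V$ be Beta$(\alpha\mu,\rho)$-distributed, with $V=1$ if $\rho=0$. For
$\eta,r>0$, set $\Lambda=\eta V+r(1-V)$ and $m(\xi)=\E[e^{-\Lambda\xi}]$.
Define, for $x,y\in\rr$,
\begin{align*}
\phi_{\eta,r}(x)&=c_p\int_0^\infty(1-\cos(\xi x))\,\xi^{-1-p}m(\xi)d\xi,\\
A_{\eta,r}(x,y)&=c_p\int_0^\infty{\rm Re}\big[\Psi(\xi y)e^{i\xi x}\big]
\xi^{-1-p}m(\xi)d\xi.
\end{align*}
These integrals converge absolutely, because $p<\alpha<2$ and
$m(\xi)\leq e^{-(\eta\land r)\xi}$. For the same reason $\phi_{\eta,r}$ is $C^1$
and can be differentiated under the integral.

\begin{lem}\label{basic}
(i) For all $x\in\rr$, $0\leq\phi_{\eta,r}(x)\leq|x|^p$ and
$0\leq x\phi_{\eta,r}'(x)\leq(p+1)|x|^p$. As $(\eta,r)\to(0,0)$,
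$\phi_{\eta,r}(x)\to|x|^p$ and $x\phi_{\eta,r}'(x)\to p|x|^p$.

(ii) We have $A_{\eta,r}(x,0)=0$. If $xy\neq0$, then with
$\chi=c_p\Gamma(\alpha\nu)$,
$$
A_{\eta,r}(x,y)=\frac{\chi|y|^\alpha\cos\Theta}
{(\eta^2+x^2)^{\alpha\mu/2}(r^2+x^2)^{\rho/2}},
$$
where
$$
\Theta=\alpha\mu\arctan\frac{|x|}\eta+\rho\arctan\frac{|x|}r
-\frac{\pi\alpha\theta}2\sg(xy).
$$
\end{lem}

\begin{proof}
Let $\Xi$ be independent of $V$, with density $c_p(1-\cos u)u^{-1-p}$ on
$(0,\infty)$. For $x\neq0$, the substitution $u=\xi|x|$ gives
$$
\phi_{\eta,r}(x)=|x|^p\E\big[e^{-\Lambda\Xi/|x|}\big],\qquad
x\phi_{\eta,r}'(x)=|x|^p\E\big[(p+\Lambda\Xi/|x|)e^{-\Lambda\Xi/|x|}\big].
$$
Point (i) follows, since $ve^{-v}\leq1$ for $v\geq0$ and
$\Lambda\leq\eta\lor r$.

If $\rho>0$, the function $\xi^{\alpha\nu-1}m(\xi)/\Gamma(\alpha\nu)$ is the
convolution on $(0,\infty)$ of $\xi^{\alpha\mu-1}e^{-\eta\xi}/\Gamma(\alpha\mu)$
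and $\xi^{\rho-1}e^{-r\xi}/\Gamma(\rho)$. If $\rho=0$, it equals the first of
these functions. In both cases, with principal powers,
$$
\int_0^\infty e^{i\xi x}\xi^{\alpha\nu-1}m(\xi)d\xi
=\Gamma(\alpha\nu)(\eta-ix)^{-\alpha\mu}(r-ix)^{-\rho}.
$$
Since $\alpha-p=\alpha\nu$, we deduce from (\ref{psi}) that
$$
A_{\eta,r}(x,y)=\chi|y|^\alpha\,{\rm Re}\Big[e^{-i\pi\alpha\theta\,\sg(y)/2}
(\eta-ix)^{-\alpha\mu}(r-ix)^{-\rho}\Big].
$$
The product in brackets has argument $\sg(x)\Theta$, whence (ii).
\end{proof}

The next bound is the key to uniqueness. When $\theta\leq0$, we have
$\gu\leq\gd$ and we choose
\begin{equation}\label{choice}
(\mu,\nu)=\begin{cases}(\gu,\gd)&\text{if }\gd<1,\\
(\gu,\gu)&\text{if }\gu<1=\gd,\\
(1/2,1/2)&\text{if }\gu=1.\end{cases}
\end{equation}
We then put $\psi(u)=\min\{u^a,1/u\}$ for $u>0$, where $a=\min\{\alpha\mu,\rho\}$
if $\rho>0$ and $a=\alpha\mu$ if $\rho=0$.

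\begin{lem}\label{key}
Assume $\theta\leq0$ and (\ref{choice}), and let $K\geq0$. There are constants
$C,C_0\geq0$, with $C_0=0$ if $\gd<1$, such that
$$
A_{\eta,r}(x,y)\leq CL(|x|)\big[r^{-\rho}\psi(|x|/\eta)+\psi(|x|/r)\big]+C_0|x|^p
$$
for all $\eta,r\in(0,1]$, all $x\neq0$ and all $y$ satisfying
$-K\omega_\gd(|x|)\leq y\,\sg(x)\leq K\omega_\gu(|x|)$.
\end{lem}

\begin{proof}
Write $h=|x|$ and assume $y\neq0$. If $xy>0$ and $\gu=1$, or if $xy<0$ and
$\gd=1$, then $|y|\leq Kh$. Hence
$A_{\eta,r}(x,y)\leq\chi K^\alpha h^{\alpha-\alpha\nu}=\chi K^\alpha h^p$. This
situation does not occur when $\gd<1$. In the two remaining cases, we use that
\begin{equation}\label{el}
(1\land u)^{a'}\arctan(1/u)\leq2\psi(u)\qquad\text{for }u>0,\ a'\geq a.
\end{equation}

{\it Case 1: $xy>0$ and $\gu<1$.} Here $\alpha\mu=1+\alpha\theta$ and
$|y|^\alpha\leq K^\alpha h^{\alpha\mu}L(h)$. Thus
$$
\Theta=\Big[\frac\pi2+\rho\arctan\frac hr\Big]-\alpha\mu\arctan\frac\eta h.
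$$
Since $\rho<2$, the bracket lies in $[\pi/2,3\pi/2]$, where the cosine is
non-positive. Consequently $\cos\Theta\leq\alpha\mu\arctan(\eta/h)$ and
$$
A_{\eta,r}(x,y)\leq CL(h)r^{-\rho}\Big(1\land\frac h\eta\Big)^{\alpha\mu}
\arctan\frac\eta h\leq CL(h)r^{-\rho}\psi(h/\eta).
$$

{\it Case 2: $xy<0$ and $\gd<1$.} Here
$\alpha\mu+\rho=\alpha\nu=1-\alpha\theta$ and
$|y|^\alpha\leq K^\alpha h^{\alpha\nu}L(h)$. Thus
$\Theta=\pi/2-\alpha\mu\arctan(\eta/h)-\rho\arctan(r/h)$, so that
$$
A_{\eta,r}(x,y)\leq CL(h)\Big(1\land\frac h\eta\Big)^{\alpha\mu}
\Big(1\land\frac hr\Big)^{\rho}
\Big[\alpha\mu\arctan\frac\eta h+\rho\arctan\frac rh\Big].
$$
By (\ref{el}), this is at most $CL(h)[\psi(h/\eta)+\psi(h/r)]$.
\end{proof}

\section{It\^o formulas}\label{sito}

Point (ii) below is a classical type of estimate, see Rosi\'nski-Woyczy\'nski
\cite{rw}. We include its short proof.

\begin{lem}\label{ito}
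Let $I_t=I_0+\intot H_sdZ_s+\intot B_sds$, where $I_0\in\rr$, $H$ is predictable,
$B$ is progressive, and the processes $H$, $B$ and $BI$ are bounded.

(i) For any $0<\mu\leq\nu<1$ and $\eta,r>0$,
$$
\E[\phi_{\eta,r}(I_t)]=\phi_{\eta,r}(I_0)
+\intot\E\big[A_{\eta,r}(I_s,H_s)+\phi_{\eta,r}'(I_s)B_s\big]ds.
$$

(ii) If $I_0=0$ and $B=0$, then
$\Pr[|I_t|\geq\lambda]\leq3\lambda^{-\alpha}\intot\E[|H_s|^\alpha]ds$ for all
$\lambda>0$.
\end{lem}

\begin{proof}
By It\^o's formula,
$e^{i\xi I_t}-\intot e^{i\xi I_s}[i\xi B_s-\Psi(\xi H_s)]ds$ is a local
martingale. It is bounded on bounded time intervals, so that for $\xi>0$,
\begin{align}\label{four}
\E[1-\cos(\xi I_t)]={}&1-\cos(\xi I_0)\\
&+\intot\E\Big[{\rm Re}\big(\Psi(\xi H_s)e^{i\xi I_s}\big)
+\xi B_s\sin(\xi I_s)\Big]ds.\nonumber
\end{align}
The last integrand is bounded by $C(\xi^\alpha+\xi^2)$. We may therefore
integrate against $c_p\xi^{-1-p}m(\xi)d\xi$ and use Fubini's theorem, which gives
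(i). In the setting of (ii), the right-hand side of (\ref{four}) is at most
$\xi^\alpha\intot\E[|H_s|^\alpha]ds$. It remains to use the inequality
$\indiq_{\{|x|\geq\lambda\}}\leq\lambda\int_0^{2/\lambda}(1-\cos(\xi x))d\xi$.
\end{proof}

For $\gamma\in(0,1)$, $p=\alpha(1-\gamma)$ and $q\in\rr$, we introduce
\begin{equation}\label{dfG}
G(q)=c_p\Gamma(\alpha\gamma)|q|^\alpha
\cos\Big(\frac{\pi\alpha}2\big(\gamma-\theta\,\sg(q)\big)\Big).
\end{equation}
This function is continuous and positively homogeneous of degree $\alpha$. Since
$\alpha|\theta|<1$,
\begin{equation}\label{signG}
G(1)>0\ \text{ if }\gamma<\gu,\qquad G(-1)>0\ \text{ if }\gamma<\gd.
\end{equation}
We also set $Q_\sigma(x,x)=0$ and, for $x\neq y$,
$$
Q_\sigma(x,y)=Q_\sigma(y,x)=\sg(y-x)\frac{\sigma(y)-\sigma(x)}{|y-x|^\gamma}.
$$

\begin{lem}\label{ident}
Let $b=0$ and let $\sigma$ be bounded and H\"older with index $\gamma\in(0,1)$.
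Put $p=\alpha(1-\gamma)$. For two solutions $X,Y$ driven by the same $Z$ and
issued from $x,y$,
$$
\E\big[|Y_t-X_t|^p\big]=|y-x|^p+\intot\E\big[G(Q_\sigma(X_s,Y_s))\big]ds.
$$
\end{lem}

\begin{proof}
Use Lemma \ref{ito}-(i) with $I=Y-X$ and $\mu=\nu=\gamma$, and let $\eta$
decrease to $0$. Then $\phi_{\eta,r}$ increases to $|\cdot|^p$. By Lemma
\ref{basic}-(ii), $A_{\eta,r}(Y_s-X_s,\sigma(Y_s)-\sigma(X_s))$ is bounded by
$\chi\sup|Q_\sigma|^\alpha$ in absolute value and tends to
$G(Q_\sigma(X_s,Y_s))$. The monotone and dominated convergence theorems
conclude the proof.
\end{proof}

\section{Pathwise uniqueness}\label{suni}

\begin{proof}[Proof of Theorem \ref{mr1}]
Changing $(Z,\sigma)$ into $(-Z,-\sigma)$ changes $\theta$ into $-\theta$ and
preserves the assumptions. We may thus suppose that $\theta\leq0$, and we choose
$(\mu,\nu)$ as in (\ref{choice}). Let $X,\tX$ be two solutions issued from
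$x,\tx$, and put $\Delta_t=X_t-\tX_t$. For $R>|x|\lor|\tx|$, let
$\tau=\inf\{t:|X_t|\lor|\tX_t|>R\}$.

\vip

{\it Step 1.} The assumptions imply that $\sigma$ and $b$ are bounded on
$[-R,R]$. We can apply Lemma \ref{ito}-(i) to $I_t=\Delta_{t\land\tau}$, with
$$
H_s=[\sigma(X_\sm)-\sigma(\tX_\sm)]\indiq_{\{s\leq\tau\}},\qquad
B_s=[b(X_s)-b(\tX_s)]\indiq_{\{s<\tau\}}.
$$
For almost every $s<\tau$, both $H_s$ and $B_s$ vanish if $\Delta_s=0$. If
$\Delta_s\neq0$, Lemma \ref{key} applies to $(\Delta_s,H_s)$ with $K=K_R$.
Moreover $\phi_{\eta,r}'(\Delta_s)B_s\leq\kappa_R\Delta_s\phi_{\eta,r}'(\Delta_s)$,
because $\Delta_s\phi_{\eta,r}'(\Delta_s)\geq0$. Fix $t>0$. For
$\eta,r\in(0,1]$, we obtain
\begin{align}\label{main}
\E[\phi_{\eta,r}(\Delta_{t\land\tau})]\leq{}&|x-\tx|^p
+C\big[r^{-\rho}\cE(\eta)+\cE(r)\big]\\
&+\E\Big[\int_0^{t\land\tau}\big(C_0|\Delta_s|^p
+\kappa_R\Delta_s\phi_{\eta,r}'(\Delta_s)\big)ds\Big],\nonumber
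\end{align}
where
$$
\cE(\eta)=\E\Big[\int_0^{t\land\tau}\indiq_{\{\Delta_s\neq0\}}
L(|\Delta_s|)\psi(|\Delta_s|/\eta)ds\Big].
$$

{\it Step 2.} We show that $\liminf_{\eta\to0}\cE(\eta)=0$. By slow variation,
$L(h/2)\leq2^{a/2}L(h)$ for all small $h$. Since $L$ is non-increasing, this
yields $L(h)\leq C(\eta/h)^{a/2}L(\eta)$ for $0<h\leq\eta\leq1$, while
$L(h)\leq L(\eta)$ for $h\geq\eta$. Hence, for all $h>0$ and $\eta\in(0,1]$,
$$
L(h)\psi(h/\eta)\leq CL(\eta)\min\{(h/\eta)^{a/2},\eta/h\}.
$$
By Fubini's theorem,
$$
\int_0^1\cE(\eta)\frac{d\eta}{\eta L(\eta)}
\leq Ct\int_0^\infty\min\{u^{a/2},1/u\}\frac{du}u<\infty,
$$
and the claim follows from (\ref{div}).

\vip

{\it Step 3.} Choose first $r_n\to0$ with $\cE(r_n)\to0$, and then $\eta_n\to0$
with $r_n^{-\rho}\cE(\eta_n)\to0$. We pass to the limit in (\ref{main}) using
Lemma \ref{basic}-(i), with Fatou's lemma on the left and dominated convergence
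on the right. The bounded function $v(t)=\E[\indiq_{\{t<\tau\}}|\Delta_t|^p]$
therefore satisfies
$$
v(t)\leq|x-\tx|^p+(C_0+p\kappa_R)\intot v(s)ds,\qquad t\geq0.
$$
Gronwall's lemma gives $v(t)\leq|x-\tx|^pe^{(C_0+p\kappa_R)t}$. Since
$\tau\to\infty$ as $R\to\infty$, point (i) follows by taking $x=\tx$. In the
setting of (ii), $C_0=0$ and $p=\alpha(1-\gd)=\alpha-1-\alpha|\theta|$, so it
suffices to let $R\to\infty$.
\end{proof}

\section{Construction of two solutions}\label{scrit}

By Lemma \ref{ident}, two close solutions repel each other when $G(Q_\sigma)$ is
positive on average. The following criterion makes this precise.

\begin{prop}\label{crit}
Let $b=0$ and let $\sigma$ be bounded and H\"older with index $\gamma\in(0,1)$.
Let $S=\rr$, or let $S=\{0\}$ and $\sigma$ be odd. Assume that there are
$N,c,h_0>0$ such that for all $x\in S$ and $0<|h|\leq h_0$,
\begin{equation}\label{av}
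\frac1N\int_0^N\E\Big[G\Big(Q_\sigma\big(x+|h|\sigma(x)Z_t,\;
x+h+|h|\sigma(x)Z_t\big)\Big)\Big]dt\geq2c.
\end{equation}
Then pathwise uniqueness for (\ref{sde}) fails for every initial point
$x_0\in S$.
\end{prop}

\begin{proof}
Put $p=\alpha(1-\gamma)$ and let $K$ bound both $|\sigma|$ and the H\"older
constant of $\sigma$. For $\e\in(0,1)$, let $\sigma_\e(x)$ be the mean of
$\sigma$ over $[x-\e^2,x+\e^2]$. This function is Lipschitz, obeys the same two
bounds, is odd if $\sigma$ is, and satisfies
$|\sigma_\e-\sigma|\leq K\e^{2\gamma}$. We call $(E_\e)$ the equation
(\ref{sde}) with coefficient $\sigma_\e$. It has unique strong solutions, and
those issued from $S$ remain in $S$. Constants $C$ do not depend on $\e$, $x$ or
$h$.

\vip

{\it Step 1.} We show that, after decreasing $h_0\in(0,1]$, the following holds.
If $x\in S$, if $\ell:=|h|\in[\e,h_0]$, and if $X,Y$ solve $(E_\e)$ from $x$ and
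$x+h$, then
\begin{equation}\label{step}
\E\big[|Y_T-X_T|^p\big]\geq\ell^p+cT,\qquad\text{where }T=N\ell^\alpha.
\end{equation}
Let $s\leq T$. By Lemma \ref{ito}-(ii),
$\Pr[|X_s-x|+|Y_s-x-h|\geq\ell^{1/2}]\leq C\ell^{\alpha/2}$. As $\sigma$ is
bounded and H\"older and $\e\leq\ell\leq1$, it follows that
$$
\E\big[|\sigma_\e(X_s)-\sigma(x)|^\alpha+|\sigma_\e(Y_s)-\sigma(x)|^\alpha\big]
\leq C\ell^{\alpha\gamma/2}.
$$
Set $\bar X_s=x+\sigma(x)Z_s$ and $\bar Y_s=\bar X_s+h$. We have
$X_s-\bar X_s=\int_0^s[\sigma_\e(X_{u-})-\sigma(x)]dZ_u$, and similarly for $Y$.
A second use of Lemma \ref{ito}-(ii) gives
$$
\Pr\big[|X_s-\bar X_s|+|Y_s-\bar Y_s|\geq\ell^{1+\gamma/4}\big]
\leq C\ell^{\alpha\gamma/4}.
$$
Outside this event, $|Y_s-X_s-h|\leq\ell^{1+\gamma/4}$ and
$$
\big|\sigma_\e(Y_s)-\sigma_\e(X_s)-\sigma(\bar Y_s)+\sigma(\bar X_s)\big|
\leq C\ell^{\gamma+\gamma^2/4}.
$$
For $h_0$ small, this implies
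$|Q_{\sigma_\e}(X_s,Y_s)-Q_\sigma(\bar X_s,\bar Y_s)|\leq C\ell^{\gamma^2/4}$
outside the same event. Both quotients always lie in $[-K,K]$, where $G$ is
bounded and uniformly continuous. Decreasing $h_0$ again, we get
$$
\E\big[G(Q_{\sigma_\e}(X_s,Y_s))\big]\geq
\E\big[G(Q_\sigma(\bar X_s,\bar Y_s))\big]-c,\qquad s\leq T.
$$
Since $Z_{\ell^\alpha t}$ has the law of $\ell Z_t$, (\ref{step}) follows from
(\ref{av}) and from Lemma \ref{ident} applied to $\sigma_\e$.

\vip

{\it Step 2.} Fix $x_0\in S$ and $\e\leq h_0/4$. Let $X^\e$ solve $(E_\e)$ from
$x_0$. We build a second process $Y^\e$, which solves $(E_\e)$ except that it is
pushed away when it is found too close to $X^\e$. Let $(\zeta_k)_{k\geq0}$ be
independent fair signs, independent of $Z$, and let $(\cF_t)_{t\geq0}$ be the
usual augmentation of the filtration generated by $Z$ and, from time $0$ on, by
all the $\zeta_k$. Start from $T_0=0$ and $D_0=0$. Given $T_k$ and $D_k$,
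proceed as follows.

$\bullet$ If $T_k\geq1$ or $|D_k|\geq h_0$, set $J=k$ and stop. On
$[T_J,\infty)$, let $Y^\e$ be the solution to $(E_\e)$ with value
$X^\e_{T_J}+D_J$ at time $T_J$.

$\bullet$ Otherwise, set $\iota_k=\indiq_{\{|D_k|<\e\}}$,
$D_k'=D_k+3\e\zeta_k\iota_k$ and $T_{k+1}=T_k+N|D_k'|^\alpha$. Let $Y'$ solve
$(E_\e)$ on $[T_k,T_{k+1}]$ with $Y'_{T_k}=X^\e_{T_k}+D_k'$. Put $Y^\e=Y'$ on
$[T_k,T_{k+1})$ and $D_{k+1}=Y'_{T_{k+1}}-X^\e_{T_{k+1}}$.

For $k<J$, we have $\e\leq|D_k'|\leq h_0$. Thus $J\leq1+1/(N\e^\alpha)$, and $T_J$
is a stopping time bounded by $1+N$. Furthermore $D_J=Y^\e_{T_J}-X^\e_{T_J}$ and
\begin{equation}\label{pert}
Y^\e_t=x_0+\Pi^\e_t+\intot\sigma_\e(Y^\e_\sm)dZ_s,\qquad
\Pi^\e_t=3\e\sum_{k<J}\zeta_k\iota_k\indiq_{\{T_k\leq t\}}.
\end{equation}

{\it Step 3.} We now check that the pushes are negligible and that $D_J$ is not.
Let $n_\e=\E[\sum_{k<J}\iota_k]$, which is finite. If $\iota_k=1$, then
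$|D_k|<\e$ and $|D_k'|\geq2\e$. By (\ref{step}) and the strong Markov property of
$Z$, we thus have on $\{k<J\}$
$$
\E\big[|D_{k+1}|^p\,\big|\,\cF_{T_k}\big]\geq
|D_k|^p+(2^p-1)\e^p\iota_k+c(T_{k+1}-T_k).
$$
All these variables are integrable by Lemma \ref{ito}-(ii). Summing over $k$,
\begin{equation}\label{low}
\E[|D_J|^p]\geq(2^p-1)\e^pn_\e+c\,\E[T_J].
\end{equation}
The variable $\iota_k\indiq_{\{k<J\}}$ is a function of
$Z,\zeta_0,\dots,\zeta_{k-1}$. The pushes are therefore martingale increments,
and Doob's inequality gives $\E[\sup_t|\Pi^\e_t|^2]\leq36\e^2n_\e$.

Fix $p'\in(p,\alpha)$. By (\ref{pert}), $D_J-\Pi^\e_{T_J}$ is the integral with
respect to $Z$, over $[0,1+N]$, of a predictable process bounded by $2K$. Its
moment of order $p'$ is bounded uniformly in $\e$ by Lemma \ref{ito}-(ii). As
$p<p'<2$, we find
$$
\E[|D_J|^p]\leq1+\E[|D_J|^{p'}]\leq C(1+\e^2n_\e).
$$
Together with (\ref{low}), this shows that $n_\e\leq C\e^{-p}$ for $\e$ small.
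Consequently,
\begin{equation}\label{up}
\E\Big[\sup_{t\geq0}|\Pi^\e_t|^2\Big]\leq C\e^{2-p}\qquad\text{and}\qquad
\E[|D_J|^{p'}]\leq C.
\end{equation}
On the other hand, one of the events $\{T_J\geq1\}$ and $\{|D_J|\geq h_0\}$ has
probability at least $1/2$. Using (\ref{low}) in the first case, we conclude
that
\begin{equation}\label{sep}
\E[|D_J|^p]\geq\tfrac12\min\{c,h_0^p\}.
\end{equation}

{\it Step 4.} By (\ref{pert}), (\ref{up}) and Lemma \ref{kp}, the triple
$(X^\e,Y^\e,Z)$ converges in law, along a sequence $\e\to0$, to some $(X,Y,Z')$.
Both $X$ and $Y$ solve (\ref{sde}) from $x_0$ and are driven by $Z'$. Suppose
that $X=Y$ a.s. Then $\sup_{[0,1+N]}|Y^\e-X^\e|$ tends to $0$ in probability
along this sequence, and so does $D_J$. By the second bound in (\ref{up}),
$\E[|D_J|^p]$ tends to $0$, which contradicts (\ref{sep}).
\end{proof}

\section{The counterexamples}\label{sex}

\begin{proof}[Proof of Theorem \ref{mr2}]
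We use Proposition \ref{crit} with $S=\{0\}$ and $h_0=1$. For
$\sigma=\pm s_\gamma$, we have $\sigma(0)=0$ and $Q_\sigma(0,h)=\pm1$ when
$0<|h|\leq1$. The left-hand side of (\ref{av}) equals $G(\pm1)$, which is
positive by (\ref{signG}). There are thus two distinct solutions issued from
$0$, and at least one of them is not the zero solution.
\end{proof}

For Theorem \ref{mr3}, we consider $\gamma\in(0,1)$ and a $1$-periodic Lipschitz
function $g$, and we set, for $\ell\in(0,1]$,
\begin{equation}\label{W}
W(x)=\sum_{n\geq0}2^{-n\gamma}g(2^nx),\qquad
W_\ell(x)=\frac{W(x+\ell)-W(x)}{\ell^\gamma}.
\end{equation}
With $u_n=2^n\ell$, this reads
\begin{equation}\label{Wl}
W_\ell(x)=\sum_{n\geq0}u_n^{-\gamma}\big[g(2^nx+u_n)-g(2^nx)\big].
\end{equation}
The $n$-th term is bounded by $C\min\{u_n^{1-\gamma},u_n^{-\gamma}\}$. Hence the
series converges absolutely, with a bound independent of $x$ and $\ell$. In
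particular, the periodic function $W$ is H\"older with index $\gamma$.

\begin{lem}\label{mix}
Put $\bar G(\ell)=\int_0^1G(W_\ell(y))dy$. Then
$$
\lim_{M\to\infty}\ \sup_{x\in\rr,\ \ell\in(0,1]}
\big|\E\big[G(W_\ell(x+M\ell Z_1))\big]-\bar G(\ell)\big|=0.
$$
\end{lem}

\begin{proof}
For $\delta\in(0,1)$, let $W_\ell^\delta$ be the sum of the terms of (\ref{Wl})
for which $u_n\geq\delta$. Then $|W_\ell-W_\ell^\delta|\leq C\delta^{1-\gamma}$.
As $G$ is uniformly continuous on bounded sets, it suffices to prove the claim
with $W_\ell^\delta$ in place of $W_\ell$ in both terms, for $\delta$ fixed.

If $n_0$ is the first index kept, $W_\ell^\delta$ has period
$2^{-n_0}\leq\ell/\delta$. So $F(z)=G(W^\delta_\ell(x+M\ell z))$ has a period
$P\leq1/(M\delta)$, and its mean over a period is
$\bar F=\int_0^1G(W_\ell^\delta(y))dy$. Let $f$ be the density of $Z_1$, which
exists since $e^{-\Psi}$ is integrable. Writing
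$\bar F=P^{-1}\int_0^P\int_\rr F(z)f(z-v)dzdv$, we get
$$
\big|\E[F(Z_1)]-\bar F\big|\leq\|F\|_\infty
\sup_{0\leq v\leq1/(M\delta)}\|f(\cdot-v)-f\|_{L^1}.
$$
Since $\|F\|_\infty$ is bounded independently of $x,\ell,M$, this tends uniformly
to $0$.
\end{proof}

\begin{lem}\label{pos}
Let $\gamma\in(0,\gamma_*)$ with $\gamma\neq1/\alpha$. One can choose $g$ and
$h_0\in(0,1]$ such that $\inf_{0<\ell\leq h_0}\bar G(\ell)>0$.
\end{lem}

\begin{proof}
{\it Case 1: $\gamma<1/\alpha$.} We take $g(x)=\cos(2\pi x)$ and $h_0=1/2$. Since
$W$ is even, $W_\ell(-x-\ell)=-W_\ell(x)$. The law of $W_\ell$ under the Lebesgue
measure on $[0,1]$ is thus symmetric, and (\ref{dfG}) gives
$$
\bar G(\ell)=c_p\Gamma(\alpha\gamma)\cos\frac{\pi\alpha\gamma}2\,
\cos\frac{\pi\alpha\theta}2\int_0^1|W_\ell(y)|^\alpha dy.
$$
Both cosines are positive. Choose $n\geq0$ with $u_n\in(1/4,1/2]$. The Fourier
coefficient of $W_\ell$ at frequency $2^n$ has modulus
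$u_n^{-\gamma}\sin(\pi u_n)\geq2^{-1/2}$, whence $\int_0^1W_\ell^2\geq1/2$.
Therefore $\int_0^1|W_\ell|^\alpha\geq\frac12\|W_\ell\|_\infty^{\alpha-2}$, which
is bounded below uniformly in $\ell$.

\vip

{\it Case 2: $\gamma>1/\alpha$.} Then $\theta\neq0$. Changing $(\theta,g)$ into
$(-\theta,-g)$ does not modify $\bar G$, so we may assume that $\theta<0$. Thus
$\gamma<\gd$ and $G(-1)>0$ by (\ref{signG}), while $G(1)$ may be negative.

For $q\in(0,1/2)$, let $g$ be the sawtooth function that decreases linearly from
$1$ to $0$ on $[0,q]$ and increases linearly from $0$ to $1$ on $[q,1]$. For all
$x\in\rr$ and $u>0$, we have $g(x+u)-g(x)\leq\min\{2u,1\}$. Hence the positive
parts of the terms of (\ref{Wl}) sum to at most
$$
\sum_{n\geq0}u_n^{-\gamma}\min\{2u_n,1\}\leq C_\gamma,
$$
where $C_\gamma$ depends neither on $\ell$ \emph{nor on $q$}. In particular
$W_\ell\leq C_\gamma$.

Let now $\ell\leq h_0:=q/2$ and choose $n\geq0$ with $u_n\in(q/4,q/2]$. The set
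of those $x\in[0,1]$ for which the fractional part of $2^nx$ lies in $[0,q/2]$
has measure $q/2$. On this set, the $n$-th term of (\ref{Wl}) equals
$-u_n^{1-\gamma}/q\leq-q^{-\gamma}/4$. If $q$ is small enough, we thus have there
$W_\ell\leq C_\gamma-q^{-\gamma}/4\leq-q^{-\gamma}/8$. It follows that for all
$\ell\leq h_0$,
$$
\bar G(\ell)\geq\tfrac12\,8^{-\alpha}G(-1)\,q^{1-\alpha\gamma}
-|G(1)|C_\gamma^\alpha.
$$
Since $\alpha\gamma>1$, the right-hand side is positive for $q$ small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mr3}]
A bounded H\"older function is H\"older with any smaller index. Increasing
$\gamma$ slightly if necessary, we may thus assume that $\gamma\neq1/\alpha$.
Take $g$ and $h_0$ as in Lemma \ref{pos}. By homogeneity of $G$, we may multiply
$g$ by a small positive constant, so that $|W|\leq1/2$. We set $\sigma=1+W$ and
define $c>0$ by $4c=\inf_{0<\ell\leq h_0}\bar G(\ell)$.

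Let $x\in\rr$ and $\ell=|h|\in(0,h_0]$. For every $y$, we have
$Q_\sigma(y,y+h)=W_\ell(y+(h\land0))$. By scaling, the expectation in (\ref{av})
equals
$$
\E\big[G\big(W_\ell(x+(h\land0)+M\ell Z_1)\big)\big],\qquad
M=\sigma(x)t^{1/\alpha}\geq t^{1/\alpha}/2.
$$
By Lemma \ref{mix}, there is $t_0$, independent of $x$ and $h$, such that this is
at least $3c$ for $t\geq t_0$. It is also bounded uniformly in $t,x,h$. Hence
(\ref{av}) holds with $S=\rr$ for $N$ large enough, and Proposition \ref{crit}
ends the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ba} M.T. Barlow, One dimensional stochastic differential equations with
no strong solution, {\it J. London Math. Soc.} 26 (1982), 335--347.

\bibitem{b} R.F. Bass, Stochastic differential equations driven by symmetric
stable processes, {\it S\'eminaire de Probabilit\'es XXXVI}, Springer, 2003,
302--313.

\bibitem{bbc} R.F. Bass, K. Burdzy, Z.-Q. Chen, Stochastic differential equations
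driven by stable processes for which pathwise uniqueness fails, {\it Stochastic
Process. Appl.} 111 (2004), 1--15.

\bibitem{bo} R. Belfadli, Y. Ouknine, On the pathwise uniqueness of solutions of
stochastic differential equations driven by symmetric stable L\'evy processes,
{\it Stochastics} 80 (2008).

\bibitem{bdmz} J. Berestycki, L. D\"oring, L. Mytnik, L. Zambotti, Hitting
properties and non-uniqueness for SDE driven by stable processes,
arXiv:1111.4388.

\bibitem{f} N. Fournier, On pathwise uniqueness for stochastic differential
equations driven by stable L\'evy processes, {\it Ann. Inst. Henri Poincar\'e
Probab. Stat.} 49 (2013), 138--159. Statements are numbered as in
arXiv:1011.0532.

\bibitem{fp} N. Fournier, J. Printems, Absolute continuity for some
one-dimensional processes, {\it Bernoulli} 16 (2010), 343--360.

\bibitem{fl} Z. Fu, Z. Li, Stochastic equations of non-negative processes with
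jumps, {\it Stochastic Process. Appl.} 120 (2010), 306--330.

\bibitem{k} T. Komatsu, On the pathwise uniqueness of solutions of
one-dimensional stochastic differential equations of jump type, {\it Proc. Japan
Acad. Ser. A} 58 (1982), 353--356.

\bibitem{kp} T.G. Kurtz, P. Protter, Weak limit theorems for stochastic integrals
and stochastic differential equations, {\it Ann. Probab.} 19 (1991), 1035--1070.

\bibitem{lm} Z. Li, L. Mytnik, Strong solutions for stochastic differential
equations with jumps, {\it Ann. Inst. Henri Poincar\'e Probab. Stat.} 47 (2011),
1055--1067.

\bibitem{ns} T. Nakagawa, R. Suzuki, Pathwise stability for one-dimensional SDEs
driven by Brownian motion and a symmetric stable process, arXiv:2608.17540.

\bibitem{r} H. Ren, Pathwise uniqueness of one-dimensional SDEs driven by
one-sided stable processes, arXiv:1305.5298.

\bibitem{rw} J. Rosi\'nski, W.A. Woyczy\'nski, On It\^o stochastic integration
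with respect to $p$-stable motion: inner clock, integrability of sample paths,
double and multiple integrals, {\it Ann. Probab.} 14 (1986), 271--286.

\bibitem{sy} P. Salminen, M. Yor, Tanaka formula for symmetric L\'evy processes,
{\it S\'eminaire de Probabilit\'es XL}, Springer, 2007, 265--285.

\bibitem{tt} A. Takeuchi, H. Tsukada, Remark on pathwise uniqueness of stochastic
differential equations driven by L\'evy processes, {\it Stoch. Anal. Appl.} 37
(2019).

\bibitem{t} H. Tsukada, Pathwise uniqueness of stochastic differential equations
driven by Cauchy processes with drift, {\it Osaka J. Math.} 58 (2021), 671--684.

\bibitem{z} V.M. Zolotarev, {\it One-dimensional stable distributions}, Amer.
Math. Soc., 1986.

\end{thebibliography}

\end{document}
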